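\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\restated}{}
\newtheorem*{theorem*}{Theorem \restated}
\newtheorem*{corollary*}{Corollary \restated}

\newcommand{\delbar}{\bar\partial}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\title[Pluriclosed metrics and zigzags on Oeljeklaus-Toma manifolds]{Short proofs on pluriclosed metrics and the double complex of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
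We give short proofs of the two principal results of Angella, Dubickas, Otiman and Stelzig on Oeljeklaus-Toma manifolds. The first is the characterization of pluriclosed metrics, with the theorem on units behind it, including the sharp degree bound $12$. The second is the decomposition of the double complex of forms into zigzags. Its original statement needs an extra hypothesis: we give a counterexample and prove a formula that holds for all Oeljeklaus-Toma manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Oeljeklaus and Toma \cite{OT} attach a compact non-K\"ahler manifold $X(K,U)$ to a number field $K$, with $s\geq1$ real and $2t\geq2$ non-real embeddings $\sigma_i$, and to a suitable group $U$ of units. Angella, Dubickas, Otiman and Stelzig \cite{ADOS} determined when it has a \emph{pluriclosed} metric, that is, a Hermitian metric with $\partial\delbar\omega=0$, and they described its double complex of forms. We reprove both results directly from the construction.

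\medskip

Otiman \cite{O} showed that a pluriclosed metric exists exactly when $s\le t$ and, for a suitable numbering of the embeddings, all $u\in U$ satisfy
\begin{equation}\label{P}
\sigma_j(u)|\sigma_{s+j}(u)|^2=1\quad(1\le j\le s),\qquad |\sigma_{s+j}(u)|=1\quad(s<j\le t).
\end{equation}
The case $s<t$ is the subject of \cite[Theorem 2 and Corollary 3]{ADOS}, which read as follows.

\renewcommand{\restated}{\ref{units}}
\begin{theorem*}
Consider number fields $K$ of signature $(s,t)$ with $1\le s<t$.
\begin{enumerate}
\item[(a)] No subgroup of $\OK^{*,+}$ of rank $s$ consists of units satisfying \eqref{P}.
\item[(b)] The least value of $N=s+2t$ for which such a field contains a unit of degree $N$ satisfying \eqref{P} is $12$.
\end{enumerate}
\end{theorem*}

\renewcommand{\restated}{\ref{skt}}
\begin{corollary*}
The manifold $X(K,U)$ has a pluriclosed metric if and only if $s=t$ and, after renumbering the embeddings, $\sigma_j|\sigma_{s+j}|^2\equiv1$ on $U$ for $1\le j\le s$.
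\end{corollary*}

The equality $s=t$ has been revisited by Deaconu \cite{D}, using heights and a count of the embeddings of a subfield, and by Kanda \cite[Appendix A]{Kan}, who adapts a subfield argument for locally conformally K\"ahler metrics and credits its core idea to Koizumi. Our proof of (a) inspects a single unit and needs no subfield. In (b), a partition of the conjugates into triples replaces the case analysis of \cite{ADOS}, and an Eisenstein polynomial replaces an example checked by computer. Three ingredients are taken from \cite{ADOS}: reciprocity, the use of a conjugate of extreme modulus, and the idea of building the example from cubics with constant term $-1$. We also reprove Otiman's criterion. As in \cite{O} we average the metric, but only over a torus, so the solvmanifold structure is not needed.

\medskip

For the second result, let $A_X$ be the double complex of forms on $X=X(K,U)$. For $J\subseteq\{1,\dots,s\}$ and $P,Q\subseteq\{1,\dots,t\}$, put
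\[
\sigma_{JPQ}=\prod_{j\in J}\sigma_j\prod_{k\in P}\sigma_{s+k}\prod_{k\in Q}\bar\sigma_{s+k},
\]
and call $(J,P,Q)$ a \emph{relation} if $\sigma_{JPQ}\equiv1$ on $U$. Zigzags are recalled in Section \ref{sec:cohom}.

\renewcommand{\restated}{\ref{zigzag}}
\begin{theorem*}
The complex $A_X$ has no zigzags of even length, and
\[
\mult_{S_d^{p,q}}(A_X)=\sum\binom{s}{d-p-|Q|},
\]
where the sum is over the relations with $|J|+|P|=p$ and $|J|+|Q|=q$.
\end{theorem*}

If $|P|=|Q|$ for every relation, this is the formula of \cite[Theorem 10]{ADOS}, in which only shapes with $p=q$ occur. That formula is stated there without this hypothesis, but it is false in general, even for manifolds of simple type (Remark \ref{counter}).

The argument in \cite{ADOS} relies on the Dolbeault cohomology as computed by Otiman and Toma \cite{OtT}, through Cousin groups and a Leray-Serre spectral sequence, and on Kasuya's harmonic representatives \cite{Kas}. We assume neither. Fourier series with a Diophantine estimate already underlie \cite{OtT}. The simplification is to invert just one vector field, $\partial/\partial\bar z_1$, which yields a homotopy commuting with $U$. The Dolbeault basis we obtain is Kasuya's, and the de Rham cohomology is due to Istrati and Otiman \cite{IO}. As in \cite{ADOS}, we read the zigzags off the two Hodge filtrations by a general theorem of Stelzig \cite{S}.

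\medskip

Section \ref{sec:ot} fixes notation. Section \ref{sec:metric} treats metrics and Section \ref{sec:cohom} treats cohomology, and these two are independent apart from Remark \ref{consequences}.

\section{Oeljeklaus-Toma manifolds}\label{sec:ot}

\subsection{Construction}
Let $\sigma_1,\dots,\sigma_s$ be the real embeddings of $K$ and $\sigma_{s+k},\bar\sigma_{s+k}$, for $1\le k\le t$, the others. Put $N=s+2t$, and write $\OK^{*,+}$ for the group of units that are positive under all real embeddings. A subgroup $U\subset\OK^{*,+}$ of rank $s$ is \emph{admissible} if its image under
\[
\ell(u)=(\log\sigma_1(u),\dots,\log\sigma_s(u))
\]
is a lattice in $\R^s$. In that case $\sigma_1,\dots,\sigma_s$ are multiplicatively independent characters of $U$.

Use coordinates $w_j=x_j+iy_j$ and $z_k$ on $\mathbb H^s\times\C^t$. Through $\sigma=(\sigma_1,\dots,\sigma_{s+t})$, the ring $\OK$ acts by translations and $U$ acts by coordinatewise multiplication. For admissible $U$, the quotient $X=X(K,U)$ by $\OK\rtimes U$ is a compact complex manifold \cite{OT}.

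\subsection{Averaging over the torus}
Let $T=(\R^s\times\C^t)/\sigma(\OK)$, a compact real torus. Forms on $X$ are the $U$-invariant forms on
\[
\widehat X=(\mathbb H^s\times\C^t)/\OK=T\times\R_{>0}^s .
\]
We expand them in the frame $dw_j,d\bar w_j,dz_k,d\bar z_k$. The torus $T$ acts holomorphically on $\widehat X$ by translations, and $U$ normalizes this action. Hence averaging over $T$ commutes with $\partial$, $\delbar$ and $U$. It splits the double complex as
\[
A_X=A_0\oplus A',
\]
where the coefficients of forms in $A_0$ depend only on $y$, and forms in $A'$ have average zero.

\section{Pluriclosed metrics}\label{sec:metric}

If an algebraic number has a conjugate $v$ with $|v|=1$, then $v^{-1}=\bar v$ is a conjugate as well. So $v$ and $v^{-1}$ have the same minimal polynomial, and \emph{the set of conjugates is stable under inversion}. When $s<t$, this applies to every unit satisfying \eqref{P}.

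\begin{theorem}\label{units}
Consider number fields $K$ of signature $(s,t)$ with $1\le s<t$.
\begin{enumerate}
\item[(a)] No subgroup of $\OK^{*,+}$ of rank $s$ consists of units satisfying \eqref{P}.
\item[(b)] The least value of $N=s+2t$ for which such a field contains a unit of degree $N$ satisfying \eqref{P} is $12$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: proof of} (a). Let $U$ be such a group. By \eqref{P}, Dirichlet's logarithmic embedding of $U$ is a linear function of $\ell$, so $\ell(U)$ is discrete of rank $s$. Thus some $u\in U$ has $\sigma_1(u),\dots,\sigma_s(u)>1$. Let $M$ be the largest of these numbers. By \eqref{P}, all conjugates of $u$ have modulus at least $M^{-1/2}$. Then $M$ is a conjugate and $M^{-1}$ is not, a contradiction.

\smallskip
\emph{Step 2: $N\ge12$.} Let $u$ have degree $N$ and satisfy \eqref{P}. Its $s$ real conjugates are positive and different from $1$, and inversion pairs them off. So $s$ and $N$ are even. As $N>3s$, we may assume $s=2$. The conjugates are then $M>1$ and $M^{-1}$, two numbers of modulus $M^{-1/2}$, two of modulus $M^{1/2}$, and numbers of modulus $1$.

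Call a set of three conjugates with product $1$ a \emph{triple}. A triple containing $M$ cannot contain $M^{-1}$, because $1$ is not a conjugate. Its other members must therefore be the two conjugates of modulus $M^{-1/2}$, and these do form a triple with $M$ by \eqref{P}. So $M$ lies in exactly one triple. The Galois group preserves triples and is transitive on conjugates, so the triples partition the conjugates. Hence $6\mid N$, and $N>6$ gives $N\ge12$.

\smallskip
\emph{Step 3: an example with $N=12$.} Put
\[
f=x^3-1,\qquad g=x^2+x,\qquad F=f^4-3f^2g^2-3g^4 .
\]
Then $F\equiv(x-1)^{12}\pmod 3$ and $F(1)=-48$, so $F(x+1)$ is Eisenstein at $3$. Since $F$ is monic and $F(0)=1$, its roots are units of degree $12$. Moreover, $F$ is the product of the four cubics
\[
f-ag=x^3-ax^2-ax-1,\qquad\text{where } a^2=\tfrac12(3\pm\sqrt{21}).
\]
For the two real values of $a$, the discriminant of the cubic is $a^4-18a^2-27=-15a^2-24<0$. So it has one real root $v$ and two non-real roots $v',\bar v'$, and $v|v'|^2=1$.

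The other two values are $a=ib$ with $b$ real and $|b|<1$. For $x=e^{2i\theta}$, the equation $f=ag$ becomes $\sin3\theta=b\cos\theta$. At $\theta=-\frac\pi2,-\frac\pi6,\frac\pi6,\frac\pi2$ the left side equals $1,-1,1,-1$. Hence there are three solutions in $(-\frac\pi2,\frac\pi2)$, and all three roots of the cubic lie on the unit circle. They are non-real since $F(\pm1)\neq0$.

Thus a root of $F$ generates a field of signature $(2,5)$ and satisfies \eqref{P}.
\end{proof}

\begin{corollary}\label{skt}
The manifold $X(K,U)$ has a pluriclosed metric if and only if $s=t$ and, after renumbering the embeddings, $\sigma_j|\sigma_{s+j}|^2\equiv1$ on $U$ for $1\le j\le s$.
\end{corollary}

\begin{proof}
Under these conditions the metric $i\sum_j(y_j^{-2}dw_j\wedge d\bar w_j+y_j\,dz_j\wedge d\bar z_j)$ from \cite{O} is invariant and pluriclosed.

Conversely, let $\omega$ be a pluriclosed metric. After averaging, we may assume $\omega\in A_0$. Let $f_k(y)>0$ be the coefficient of $i\,dz_k\wedge d\bar z_k$ in $\omega$. The coefficient of $dw_j\wedge d\bar w_l\wedge dz_k\wedge d\bar z_k$ in $\partial\delbar\omega$ is a non-zero constant times $\partial^2f_k/\partial y_j\partial y_l$. So $f_k$ is an affine function. Invariance of $\omega$ gives
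\[
|\sigma_{s+k}(u)|^2f_k(\sigma_1(u)y_1,\dots,\sigma_s(u)y_s)=f_k(y)\qquad(u\in U).
\]
Looking at a non-zero coefficient of $f_k$, we see that the character $|\sigma_{s+k}|^2$ of $U$ is one of $1,\sigma_1^{-1},\dots,\sigma_s^{-1}$. Elements of $U$ have norm $1$, so $\prod_k|\sigma_{s+k}|^2=\prod_j\sigma_j^{-1}$ on $U$. By independence, each $\sigma_j^{-1}$ occurs for exactly one $k$. Thus $s\le t$ and \eqref{P} holds on $U$ after renumbering. Theorem \ref{units}(a) gives $s=t$.
\end{proof}

\section{The double complex of forms}\label{sec:cohom}

We use the following general facts \cite[Theorems A and C]{S}. A bounded double complex is a direct sum of squares and zigzags, with well-defined multiplicities. Zigzags of even length are absent exactly when both Fr\"olicher spectral sequences degenerate at $E_1$. The odd zigzag $S_d^{p,q}$, whose endpoints are $(p,d-p)$ and $(d-q,q)$, has multiplicity
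\begin{equation}\label{stelzig}
\dim\gr_F^p\gr_{\bar F}^qH^d_{dR},
\end{equation}
where $F$ and $\bar F$ are the filtrations induced by the holomorphic and antiholomorphic degrees.

\subsection{Dolbeault cohomology}
Subscripts denote wedge products over index sets. We write $e_{JPQ}=dw_J\wedge dz_P\wedge d\bar z_Q$.

\begin{lemma}\label{dolbeault}
The forms $(\delbar\log y)_I\wedge e_{JPQ}$, where $I\subseteq\{1,\dots,s\}$ and $(J,P,Q)$ is a relation, represent a basis of $H_{\delbar}(X)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $A'$ is $\delbar$-acyclic.} The characters of $T$ are
\[
\chi_\lambda=\exp2\pi i\Big(\sum_j\sigma_j(\lambda)x_j+2\operatorname{Re}\sum_k\sigma_{s+k}(\lambda)z_k\Big),
\]
where $\lambda\in K$ satisfies $\operatorname{Tr}(\lambda\OK)\subseteq\mathbb Z$. The vector field $Z=\partial/\partial\bar z_1$ multiplies $\chi_\lambda$ by $2\pi i\,\bar\sigma_{s+1}(\lambda)$. These $\lambda$ have a common denominator, so the non-zero ones have norm at least some $c>0$ in absolute value. Therefore
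\[
|\sigma_{s+1}(\lambda)|\ge c\,\|\lambda\|^{1-N}\quad(\lambda\ne0),\qquad\text{where }\|\lambda\|=\max_j|\sigma_j(\lambda)|.
\]
The Fourier coefficients along $T$ of a smooth function, and their $y$-derivatives, decay faster than any power of $\|\lambda\|$, locally uniformly in $y$. Dividing them by the eigenvalues of $Z$ preserves this decay. Hence the Lie derivative $L_Z$, which applies $Z$ to each coefficient, is bijective on the smooth forms on $\widehat X$ with average zero.

Since $L_Z=\delbar\iota_Z+\iota_Z\delbar$ commutes with $\delbar$, the operator $h=\iota_ZL_Z^{-1}$ satisfies $\delbar h+h\delbar=\mathrm{id}$ on these forms. Each $u\in U$ multiplies $Z$ by a constant, and this constant cancels in $h$. So $h$ commutes with $U$ and contracts $A'$.

\smallskip
\emph{Step 2: the cohomology of $A_0$.} The complex $(A_0,\delbar)$ is the direct sum, over all $(J,P,Q)$, of the subcomplexes of invariant forms $\sum_If_I(y)\,d\bar w_I\wedge e_{JPQ}$. Replace $\delbar y_j=\frac i2d\bar w_j$ by $dy_j$. This identifies such a summand with the de Rham complex of forms $\eta$ on $\R_{>0}^s$ satisfying
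\[
u^*\eta=\sigma_{JPQ}(u)^{-1}\eta\qquad(u\in U).
\]
Each $u$ acts trivially on the cohomology of this complex, because the homotopy $y_j\mapsto\sigma_j(u)^\tau y_j$, $0\le\tau\le1$, commutes with $U$. So the cohomology vanishes unless $(J,P,Q)$ is a relation. For a relation we get the de Rham cohomology of the torus $\R_{>0}^s/U$, which has the basis $(d\log y)_I$.
\end{proof}

\subsection{Zigzags and Bott-Chern cohomology}

\begin{theorem}\label{zigzag}
The complex $A_X$ has no zigzags of even length, and
\[
\mult_{S_d^{p,q}}(A_X)=\sum\binom{s}{d-p-|Q|},
\]
where the sum is over the relations with $|J|+|P|=p$ and $|J|+|Q|=q$.
\end{theorem}

\begin{proof}
For $I\subseteq\{1,\dots,s\}$ and a relation $(J,P,Q)$, the form
\[
\alpha_{IJPQ}=(d\log y)_I\wedge dw_J\wedge dz_P\wedge d\bar z_Q
\]
is invariant and $d$-closed. Its component of lowest holomorphic degree, namely $|J|+|P|$, is the corresponding form in Lemma \ref{dolbeault}. Hence the span of these forms, with zero differential and filtered by $|J|+|P|$, includes into $(A_X,d,F)$ with an isomorphism on $E_1$. It follows that the Fr\"olicher spectral sequence degenerates at $E_1$, as does its conjugate. It also follows that the classes $[\alpha_{IJPQ}]$ are a basis of $H_{dR}(X)$, and that those with $|J|+|P|\ge p$ span $F^p$.

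The conjugate of $\alpha_{IJPQ}$ is $\pm\alpha_{IJQP}$ with each $dw_j$, $j\in J$, replaced by $d\bar w_j$. These replacements do not change the class. Indeed, each one changes the form by $\pm2i\,d(y_j\beta)$, where $\beta$ is the product of the remaining factors, and $y_j\beta$ is invariant because $y_j$ scales like $dw_j$. Thus
\[
\overline{[\alpha_{IJPQ}]}=\pm[\alpha_{IJQP}],
\]
and $\bar F^q$ is spanned by the basis elements with $|J|+|Q|\ge q$.

So \eqref{stelzig} counts the basis elements of degree $d$ with $|J|+|P|=p$ and $|J|+|Q|=q$. Each relation of this kind contributes one for every $I$ with $|I|=d-p-|Q|$.
\end{proof}

\begin{remark}\label{consequences}\normalfont
Write $m_d^{p,q}$ for these multiplicities. Bott-Chern cohomology counts the components of zigzags on which both differentials vanish, so
\[
h_{BC}^{a,b}(X)=\sum_{p\ge a,\ q\ge b}m_{a+b}^{p,q}+\sum_{p<a,\ q<b}m_{a+b-1}^{p,q}.
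\]
Suppose that $|P|=|Q|$ for all relations. Then $m_d^{p,q}=0$ for $p\neq q$, and
\[
m_d^{p,p}=h_{\delbar}^{p,d-p}(X)=\sum_{q_1+q_2=d-p}\binom s{q_1}\rho_{p,q_2},
\]
where $\rho_{p,m}$ counts the relations with $|J|+|P|=p$ and $|Q|=m$. These are the formulas of \cite[Theorem 10 and Corollary 12]{ADOS}. The hypothesis holds for pluriclosed $X$: by Corollary \ref{skt}, $|\sigma_{JPQ}|\equiv1$ forces $J=P=Q$.
\end{remark}

\begin{remark}\normalfont
In \cite{ADOS} the zigzags are distributed among finite-dimensional subcomplexes $V^rB$, and this refinement follows too. For a relation, let $C_{JPQ}$ be the space of forms $y_J\,dz_P\wedge d\bar z_Q\wedge\beta$, where $y_J=\prod_{j\in J}y_j$ and $\beta$ lies in the algebra generated by all $dw_j/y_j$ and $d\bar w_j/y_j$. Then $V^rB$ is the sum of the $C_{JPQ}$ with $|J|+|P|=r$.

On the terms of $C_{JPQ}$ whose $dw$-part is $dw_{J'}$, the operator $\delbar$ is multiplication by $\delbar\log(y_J/y_{J'})$. This is acyclic for $J'\neq J$ and zero for $J'=J$. So $H_{\delbar}(C_{JPQ})$ has as a basis the forms of Lemma \ref{dolbeault} belonging to this relation. The proof of Theorem \ref{zigzag} now applies to $C_{JPQ}$ and its conjugate $C_{JQP}$, and shows that $V^rB$ carries exactly the zigzags of $A_X$ with $p=r$.
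\end{remark}

\begin{remark}\label{counter}\normalfont
Shapes with $p\ne q$ do occur. The field $K=\Q(\sqrt[3]2,\sqrt[3]3)$ has signature $(1,4)$. Its embeddings $\tau_{ab}$ multiply $\sqrt[3]2$ and $\sqrt[3]3$ by $\zeta^a$ and $\zeta^b$, where $\zeta=e^{2\pi i/3}$. The numbers $\varepsilon=\sqrt[3]2-1$ and $\delta=\sqrt[3]9-2$ lie in $(0,1)$ and have norm $1$ in their cubic fields. Hence $u=\varepsilon\delta$ generates an admissible group $U$, and
\[
\tau_{01}(u)\,\tau_{10}(u)\,\tau_{22}(u)=1,
\]
since each conjugate of $\varepsilon$ and of $\delta$ appears once. The three embeddings are non-real, so this is a relation with $J=\emptyset$ and $|P|+|Q|=3$. In particular $|P|\neq|Q|$, and $A_X$ contains $S_3^{|P|,|Q|}$, spanned by $dz_P\wedge d\bar z_Q$. Moreover $|\tau_{ab}(u)|>u$ for $(a,b)\neq(0,0)$, so $K=\Q(u)$ and $X$ is of simple type.

The step of \cite{ADOS} that fails is the claim in Lemma 8 that each $V^rB$ is stable under conjugation. Conjugation exchanges $P$ and $Q$, and so it can change $r$.
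\end{remark}

\end{document}
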